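\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ob}{\bar\omega}
\newcommand{\pa}[1]{\mathsf a_{#1}}
\newcommand{\pb}[1]{\mathsf b_{#1}}
\newcommand{\pc}[1]{\mathsf c_{#1}}

\begin{document}

\title{Kissing configurations in dimensions $25$--$31$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takhanov and Yun proved lower bounds for the kissing numbers $\tau_{25},\dots,\tau_{31}$ by deforming configurations found by reinforcement learning. Six of their seven deformations come from numerical optimization and are certified by machine. We prove all seven bounds by hand, using neither the deformations nor the starting data. In dimensions $27$--$31$ we lift forty disjoint $496$-point subcodes of the Leech lattice, given by a formula over $\F_2$, and two further subcodes obtained by averaging. These have small coordinates, which leaves room for a layer of coordinate vectors. In dimensions $25$ and $26$ we lift the minimal vectors nearest to a lattice vector of squared length $6$. The resulting bounds are $\tau_{25}\ge197112$, $\tau_{26}\ge198680$, $\tau_{27}\ge200816$, $\tau_{28}\ge204880$, $\tau_{29}\ge209936$, $\tau_{30}\ge220848$, and $\tau_{31}\ge238388$.
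\end{abstract}

\begin{IEEEkeywords}
Kissing number, Leech lattice, Leech lifting, Golay code, Kerdock set.
\end{IEEEkeywords}

\section{Introduction}

The kissing number $\tau_d$ counts how many unit balls with disjoint interiors can touch one unit ball in $\R^d$. In terms of their centres, it is the maximum size of a \emph{kissing configuration}: a set of vectors of squared length $4$ whose pairwise inner products are at most $2$.

The value of $\tau_d$ is known only for $d=1,2,3,4,8,24$. Below dimension $24$, recent progress on lower bounds includes the work of Ganzhinov~\cite{Ganzhinov}, Cohn and Li~\cite{CohnLi}, and Ho~\cite{Ho}. In dimension $24$ the minimal vectors of the Leech lattice~\cite{Leech} attain $\tau_{24}=196560$~\cite{Levenshtein,OS}.

For $25\le d\le31$, Cohn, Jiao, Kumar, and Torquato~\cite{CJKT} showed how to gain points by lifting disjoint subsets of the Leech shell in which no angle of $60^\circ$ occurs. Their subsets had up to $480$ elements. Kallal, Kan, and Wang~\cite{KKW} reached $488$ by simulated annealing, and the system PackingStar~\cite{PackingStar} found $42$ disjoint subsets of size $496$. Takhanov and Yun~\cite{TY} deformed the PackingStar configurations and obtained the middle row of \eqref{eq:bounds} below. Their deformation is explicit for $d=25$ and numerical in the other six dimensions. Computer-assisted work has since gone further~\cite{Kravatskiy,Yang}; for instance, Yang et al.~\cite{Yang} prove $\tau_{25}\ge197580$ and $\tau_{27}\ge201567$. Our aim is a proof that can be read in full, and we make no claim to records.

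\begin{theorem}\label{thm:main}
For $25\le d\le31$ we have $\tau_d\ge n_d$, where $n_d$ is given below. In particular, all the bounds of~\cite{TY} hold.
\begin{equation}\label{eq:bounds}
\begin{array}{c|ccccccc}
d&25&26&27&28&29&30&31\\ \hline
\text{bound of \cite{TY}}&197058&198552&200046&204522&209497&220442&238354\\
n_d&197112&198680&200816&204880&209936&220848&238388
\end{array}
\end{equation}
\end{theorem}

Instead of searching for holes in a given configuration, we choose the lifted vectors so that the holes are visible. If all of them have shape $(\pm2^8,0^{16})/\sqrt8$, then several hundred coordinate vectors fit, because $2+\sqrt2<2\sqrt3$ (Section~\ref{sec:lifting}). Suitable subsets are built in Section~\ref{sec:subcodes} from sums of two $E_8$ roots. Section~\ref{sec:high} deduces the theorem for $d\ge27$, and Section~\ref{sec:low} treats $d=25,26$ by a short independent argument. Apart from textbook facts, the proof uses only the small tables printed here.

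Several ingredients are borrowed. Lifting and averaging over automorphisms are from~\cite{CJKT}. The size $496$ is from~\cite{PackingStar}, as are the numbers of triples used for $d=29,31$; the four triples for $d=27$ appear in~\cite{Yang}. The description of a $496$-point set as a union of cross-polytopes in~\cite{PackingStar} guided our construction, as did our recollection of notes by Lindow on its symmetries. Displacing $552$ minimal vectors along a vector of squared length $6$ is a device of Kravatskiy~\cite{Kravatskiy}, described for $d=25$ in~\cite[Sec.~3]{Yang}. As we recall it, the same repository also uses this device for $d=26$, and uses a layer of coordinate vectors for $d\ge28$ over computer-generated subsets. We claim neither idea. Our main contribution is Section~\ref{sec:subcodes}, which replaces the computer-generated subsets by a formula.

\section{Leech lifting and coordinate vectors}\label{sec:lifting}

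Let $\Lambda\subset\R^{24}$ be the Leech lattice in its standard coordinates, scaled to have minimal squared length $4$, and let $\mathcal L$ be its set of minimal vectors. We use the following facts~\cite[Chs.~4, 10]{CS}.
\begin{enumerate}
\item[(L1)] $\mathcal L$ is a kissing configuration of size $196560$, and all coordinates of its vectors have absolute value at most $\sqrt2$.
\item[(L2)] $\mathcal L$ contains the $97152$ \emph{octad vectors}. These have entries $\pm1/\sqrt2$ on an octad of the Golay code, with an even number of minus signs, and are zero elsewhere. The group $2^{12}{:}M_{24}$ of signed permutations preserving $\Lambda$ is transitive on them.
\item[(L3)] $\Lambda$ contains $(5,1^{23})/\sqrt8$, and $(2^{12},0^{12})/\sqrt8$ supported on any dodecad. If $v\in\Lambda$ and $v\cdot v=6$, then exactly $552$ vectors $u\in\mathcal L$ satisfy $u\cdot v=3$.
\end{enumerate}
A \emph{subcode} is a set of octad vectors with pairwise inner products at most $1$. Roots always have squared length $2$, so distinct roots of a root system have inner product at most $1$.

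\begin{lemma}\label{lem:lift}
Let $S_1,\dots,S_r$ be disjoint subcodes. Let $T_1,\dots,T_r$ be disjoint subsets of a root system $K\subset\R^k$, each a pair or a triple with sum zero. Let $f_1,\dots,f_m\in\R^k$ be orthonormal, with $|t\cdot f_l|\le1$ for all $t\in K$ and all $l$. Then
\begin{equation}\label{eq:count}
\tau_{24+k}\ge196560+\sum_{i=1}^r(|T_i|-1)|S_i|+96m.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{24}$ be the standard basis of $\R^{24}$. The following vectors have squared length $4$, and \eqref{eq:count} counts them:
\begin{align*}
\text{bulk:}\quad&(z,0),&&z\in\mathcal L\setminus\textstyle\bigcup_iS_i;\\
\text{lifted:}\quad&\sqrt{2/3}\,(u,t),&&u\in S_i,\ t\in T_i;\\
\text{coordinate:}\quad&\sqrt2\,(\pm e_j,\pm f_l),&&1\le j\le24,\ 1\le l\le m.
\end{align*}
By (L1), a bulk vector has inner product at most $2$ with every other vector listed. For two lifted vectors, $u\cdot u'+t\cdot t'$ is at most $4-1$ if $u=u'$, at most $1+2$ if $t=t'$, and at most $2+1$ otherwise. Their inner product is therefore at most $2$. The same bound is clear for two coordinate vectors. Finally, a lifted vector and a coordinate vector have inner product at most
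\[
\frac2{\sqrt3}\Bigl(\frac1{\sqrt2}+1\Bigr)=\frac{2+\sqrt2}{\sqrt3}<2.\qedhere
\]
\end{proof}

\section{Explicit Leech subcodes}\label{sec:subcodes}

We construct eight disjoint subcodes of size $496$ supported on a family of $48$ octads. A permutation of order $5$ then moves this family off itself, which gives forty subcodes.

\subsection{Three copies of $E_8$}

Write $\F_4=\{0,1,\omega,\ob\}$. We take the hexacode in its extended cyclic form: its $64$ words arise from
\[
(x;\ x,\ x+\ob y,\ x+\omega y,\ x+\omega y,\ x+\ob y),\qquad x,y\in\F_4,
\]
by cyclic shifts of the last five places. Arrange the $24$ coordinates in six columns, with rows indexed by $\F_4$. A set of coordinates is a Golay codeword if and only if its intersections with the six columns and with row $0$ all have the same parity, and the sums of its row indices in the six columns form a hexacode word~\cite[Ch.~11]{CS}. Hence the permutation $\pi$ that shifts the last five columns cyclically one step to the right lies in $M_{24}$.

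Name the coordinates as follows:
\begin{equation}\label{eq:array}
\begin{array}{c|c|ccccc}
0&\pa1&\pb2&\pa7&\pc6&\pb5&\pc2\\
1&\pa3&\pb1&\pc3&\pb6&\pc7&\pa5\\
\omega&\pb3&\pa2&\pc0&\pc4&\pb4&\pa4\\
\ob&\pb0&\pa0&\pa6&\pb7&\pc5&\pc1
\end{array}
\end{equation}
Let $O_1,O_2,O_3$ be the sets of points named $\mathsf a,\mathsf b,\mathsf c$; the index of $O_i$ is read modulo $3$. Writing the subscripts $0,\dots,7$ in binary identifies each $O_i$ with $\F_2^3$. A \emph{plane with normal} $\lambda\ne0$ is a set $\{p\in O_i:\lambda\cdot p=\text{const}\}$. We abbreviate $\{\pa0,\pa1\}$ to $\pa{01}$, and so on.

The sets $O_1$, $O_2$, and
\[
\pa{0123}\pb{0123},\quad\pa{0123}\pc{0123},\quad\pa{0145}\pb{0145},\quad\pa{0145}\pc{0145},\quad\pa{0246}\pb{0246},\quad\pa{0246}\pc{0246}
\]
satisfy the parity rule. Their column sums are, respectively, the hexacode words
\[
11\ob00\ob,\quad110\omega\omega0,\quad000000,\quad11\ob00\ob,\quad\ob\omega00\omega\ob,\quad0\ob\omega\omega\ob0,\quad\ob1\ob1\omega\omega,\quad011\omega0\omega.
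\]
So these eight sets are codewords, and so is $O_3$, the complement of $O_1\cup O_2$. By linearity,
\begin{equation}\label{eq:planes}
\text{two planes with the same normal, in different sets $O_i$, form an octad.}
\end{equation}

On each $O_i$ place the lattice
\[
E=\{X/\sqrt2:\ X\in\Z^8,\ X\bmod2\text{ is an affine function on }\F_2^3\}.
\]
This is the $E_8$ lattice. Its $240$ roots are the vectors $\pm\sqrt2e_p$ and the vectors with entries $\pm1/\sqrt2$ on a plane.

\begin{lemma}\label{lem:labels}
The root pairs $\pm x$ of $E$ can be labelled bijectively by the pairs $(w,\varphi)\in\F_2^4\times\F_2^4$ with $w\cdot\varphi=1$, so that
\begin{equation}\label{eq:parity}
x\cdot x'\equiv w\cdot\varphi'+w'\cdot\varphi\pmod2.
\end{equation}
Moreover, if $w=(\lambda,\kappa)$ with $0\ne\lambda\in\F_2^3$, then $x$ is supported on a plane with normal $\lambda$, and its number of minus signs has parity $\kappa$.
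\end{lemma}

\begin{proof}
For $x=X/\sqrt2\in E$, let $\lambda$ be the linear part of $X\bmod2$, and let $\kappa=\frac12\sum_pX_p\bmod2$. Then $w=(\lambda,\kappa)$ is a surjective linear map $E/2E\to\F_2^4$ with the last stated property.

If $w=0$, then either all $X_p$ are odd, or $X=2Y$ with $\sum_pY_p$ even. In both cases $8\mid X\cdot X$. Thus the nondegenerate quadratic form $q(x)=\frac12x\cdot x\bmod2$ vanishes on the four-dimensional space $\ker w$. By Witt's theorem this space has a complement on which $q$ also vanishes. Dual bases of the two spaces give coordinates $(w,\varphi)$ on $E/2E$ with $q=w\cdot\varphi$, and polarization gives \eqref{eq:parity}. The $120$ root pairs are distinct modulo $2E$, so they fill the $15\cdot8$ classes with $q=1$.
\end{proof}

\subsection{Eight subcodes}

Table~\ref{tab:g} defines three sets $W_i\subset\F_2^4$ and maps $g_i:W_i\to\F_2^4$. Put $\beta=0100$ and $\gamma=0010$. The vectors lying in more than one $W_i$ are $\beta$ and the four vectors of the form $1{*}0{*}$; we call them \emph{shared}. The table shows that:
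\begin{enumerate}
\item[(G1)] $g_i(w)\cdot w=0$ for all $w\in W_i$.
\item[(G2)] $g_i(w)\cdot w'+g_i(w')\cdot w=1$ for distinct $w,w'\in W_i$, unless $w+w'=\beta$. The exception occurs only when both vectors have the form $1{*}0{*}$.
\item[(G3)] $g_i(\beta)\cdot\gamma=1$, and $g_i(w)\cdot\beta=1$ when $w\in W_i$ has the form $1{*}0{*}$.
\end{enumerate}

\begin{table}[htbp]
\centering
\caption{The maps $g_i$. Each row of products lists $g_i(w)\cdot w'$ as $w'$ runs down $W_i$. The products for $i=1$ and $i=3$ coincide.}
\label{tab:g}
\begin{tabular}{cc|cc|c||cc|c}
\toprule
$W_1$&$g_1$&$W_3$&$g_3$&products&$W_2$&$g_2$&products\\
\midrule
0100&0010&0100&0010&0000011&0100&0010&00001111\\
1000&0110&1000&0100&1001100&1000&0100&10011100\\
1001&1101&1001&1101&1100101&1001&1101&11001010\\
1100&1100&1100&1100&1110000&0101&0101&10101001\\
1101&0111&1101&0101&1011001&0110&0000&00000000\\
1110&1010&0010&1000&0111100&0111&0011&00111010\\
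1111&1001&0011&1011&0101010&1010&1011&01011001\\
&&&&&1011&1010&01101100\\
\bottomrule
\end{tabular}
\end{table}

Fix a Kerdock set: eight symmetric binary $4\times4$ matrices with zero diagonal whose pairwise differences are nonsingular~\cite[Ch.~15, \S5]{MS}. The map $M\mapsto M\beta$ sends this set injectively, hence bijectively, to the three-dimensional space $\beta^\perp$. Identify $\beta^\perp$ additively with $\F_8$, and fix distinct $\theta_1,\theta_2,\theta_3\in\F_8$. Given $s\in\F_8$, put $\psi_i=\theta_is\in\beta^\perp$, and let $M_i$ be the matrix of the Kerdock set with
\[
M_i\beta=\psi_i+\psi_{i+1}.
\]
Call a triple $(i,w,\varphi)$ \emph{admissible} if $w\in W_i$, $w\cdot\varphi=1$, and
\begin{equation}\label{eq:half}
\varphi\cdot\gamma=\psi_i\cdot\gamma\quad\text{if }w=\beta,\qquad\quad
\varphi\cdot\beta=\psi_i\cdot w\quad\text{if }w=1{*}0{*}.
\end{equation}
Each admissible triple gives four vectors $\pm x\pm y$, where
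\begin{equation}\label{eq:formula}
\begin{aligned}
&\pm x\text{ is the root pair on $O_i$ with label }(w,\varphi),\\
&\pm y\text{ is the root pair on $O_{i+1}$ with label }(w,\tilde\varphi),\qquad\tilde\varphi=\varphi+g_i(w)+M_iw.
\end{aligned}
\end{equation}
The second label is valid by (G1) and $w\cdot M_iw=0$. Let $S(s)$ be the set of all these vectors.

\begin{lemma}\label{lem:eight}
The sets $S(s)$, $s\in\F_8$, are pairwise disjoint subcodes of size $496$.
\end{lemma}

\begin{proof}
The roots $x$ and $y$ have the same $w$, so $\pm x\pm y$ are octad vectors by \eqref{eq:planes} and Lemma~\ref{lem:labels}. Table~\ref{tab:g} has $9$ unshared entries, each with eight choices of $\varphi$, and $13$ shared entries, each with four. Hence $|S(s)|=4(72+52)=496$.

A vector of $S(s)$ determines $i,w,\varphi,\tilde\varphi$, and therefore $M_iw$. Changing $s$ changes $M_i$ by a nonsingular matrix, so the eight sets are disjoint.

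Now fix $s$. We claim that no root pair is used by two admissible triples. This is clear for triples with the same $i$. Otherwise the pair lies on $O_{i+1}$ and is used with the indices $i$ and $i+1$, so its $w$ is shared. But (G3) and \eqref{eq:half} give
\[
\begin{aligned}
\tilde\varphi\cdot\gamma&=\psi_i\cdot\gamma+1+(M_i\beta)\cdot\gamma=\psi_{i+1}\cdot\gamma+1&&\text{if }w=\beta,\\
\tilde\varphi\cdot\beta&=\psi_i\cdot w+1+(M_i\beta)\cdot w=\psi_{i+1}\cdot w+1&&\text{if }w=1{*}0{*}.
\end{aligned}
\]
So $(i+1,w,\tilde\varphi)$ is not admissible, which proves the claim.

Distinct vectors from the same triple have inner product $0$ or $-4$. Vectors with different indices $i$ overlap in only one of $O_1,O_2,O_3$. There they are roots from different pairs, so their inner product is at most $1$.

It remains to consider $x+y$ and $x'+y'$ from different triples $(i,w,\varphi)$ and $(i,w',\varphi')$. Both $x\cdot x'$ and $y\cdot y'$ lie in $\{0,\pm1\}$, so it suffices to show that one of them is even. We use \eqref{eq:parity}.
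\begin{itemize}
\item If $w=w'$, then $x\cdot x'\equiv1+1=0$.
\item If $w+w'=\beta$, then $x\cdot x'\equiv\beta\cdot(\varphi+\varphi')=\psi_i\cdot(w+w')=0$, by \eqref{eq:half} and $\psi_i\in\beta^\perp$.
\item Otherwise $x\cdot x'+y\cdot y'\equiv g_i(w)\cdot w'+g_i(w')\cdot w=1$, by (G2) and the symmetry of $M_i$.\qedhere
\end{itemize}
\end{proof}

\subsection{Forty-two subcodes}

Read in binary, the first three bits of the vectors in $W_1,W_2,W_3$ form the sets
\[
N_1=\{2,4,6,7\},\qquad N_2=\{2,3,4,5\},\qquad N_3=\{1,2,4,6\}.
\]
Let $\mathcal O$ be the family of octads made of a plane in $O_i$ and a plane in $O_{i+1}$ with a common normal in $N_i$, for some $i$. Every vector of every $S(s)$ is supported on a member of $\mathcal O$.

\begin{lemma}\label{lem:five}
The families $\pi^n\mathcal O$, $0\le n\le4$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Since $\pi^5=1$, it suffices to rule out $Y\in\mathcal O$ with $\pi^nY\in\mathcal O$ for $n=1,2$. Such a $Y$ misses some $O_j$, so $\pi^nY$ misses $\pi^nO_j$.

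The six sets $\pi^nO_j$ are read off from \eqref{eq:array} and listed in Table~\ref{tab:pi}. Each has four affinely independent points in one of $O_1,O_2,O_3$. These points meet every plane there, so $\pi^nY$ lies in the other two sets, say $O_i\cup O_{i+1}$. In each of these, $\pi^nO_j$ has two points, with the same difference $\delta$. A plane can avoid two such points only if its normal $\lambda$ satisfies $\lambda\cdot\delta=0$, and then $\lambda$ determines the plane. The conditions $\lambda\in N_i$ and $\lambda\cdot\delta=0$ leave the seven candidates in the table. For each of them, the last column shows that $Y\notin\mathcal O$.
\end{proof}

\begin{table}[htbp]
\centering
\caption{The candidates in Lemma~\ref{lem:five}.}
\label{tab:pi}
\begin{tabular}{ccccccccc}
\toprule
$n$&$j$&$\pi^nO_j$&$i$&$\delta$&$\lambda$&$\pi^nY$&$Y$&normal of $Y$\\
\midrule
1&1&$\pa{1236}\pb{17}\pc{06}$&2&6&none&&&\\
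1&2&$\pa{47}\pb{03}\pc{2357}$&1&3&4&$\pa{0123}\pb{4567}$&$\pa{1346}\pc{1346}$&$5\notin N_3$\\
&&&&&7&$\pa{0356}\pb{1247}$&$\pa{0356}\pc{1247}$&$7\notin N_3$\\
1&3&$\pa{05}\pb{2456}\pc{14}$&3&5&2&$\pa{2367}\pc{2367}$&$\pa{0347}\pb{1256}$&$3\notin N_1$\\
2&1&$\pa{13}\pb{57}\pc{0345}$&1&2&4&$\pa{4567}\pb{0123}$&$\pb{0356}\pc{1247}$&$7\notin N_2$\\
2&2&$\pa{25}\pb{0236}\pc{16}$&3&7&6&$\pa{0167}\pc{2345}$&$\pa{1256}\pc{1256}$&$3\notin N_3$\\
2&3&$\pa{0467}\pb{14}\pc{27}$&2&5&2&$\pb{2367}\pc{0145}$&$\pa{0246}\pb{1357}$&$1\notin N_1$\\
&&&&&5&$\pb{0257}\pc{1346}$&$\pa{0257}\pb{0257}$&$5\notin N_1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:family}
There are $42$ pairwise disjoint subcodes, forty of size $496$ and two of size at least $393$.
\end{lemma}

\begin{proof}
The forty subcodes $\pi^nS(s)$ are disjoint by Lemmas~\ref{lem:eight} and~\ref{lem:five}. Let $U$ be any set of at most $41\cdot496$ octad vectors. By (L2), the image of $S(0)$ under a uniformly random element of $2^{12}{:}M_{24}$ meets $U$ in at most
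\[
\frac{496\cdot41\cdot496}{97152}<104
\]
vectors on average. Some image therefore has at least $393$ vectors outside $U$, and these form a subcode. Apply this twice, each time with $U$ the union of the subcodes already chosen.
\end{proof}

\section{The cases $d=27,\dots,31$}\label{sec:high}

For $k=3,\dots,7$ we apply Lemma~\ref{lem:lift} with $K=D_3,D_4,D_5,E_6,E_7$. These root systems contain $D_m=\{\pm f_l\pm f_{l'}:l\ne l'\}$ for $m=3,4,5,5,6$, respectively. For $t\in K$, the number $2t\cdot f_l$ is an integer of absolute value at most $2\sqrt2$. Hence $|t\cdot f_l|\le1$, as required. It remains to partition the roots.

For $D_3$, take the triple $\{(1,1,0),(-1,0,1),(0,-1,-1)\}$ and its images under changes of two signs, four triples in all.

The lattices $D_4$ and $E_6$ are modules over the Eisenstein integers~\cite[Chs.~4, 7]{CS}. The orbits of a primitive cube root of unity split their roots into $8$ and $24$ triples with sum zero.

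For $D_5$, take the pairs $\pm(f_4+f_5)$ and $\pm(f_4-f_5)$, together with the twelve triples
\[
\{\sigma f_a+f_4,\ \sigma f_b-f_4,\ -\sigma(f_a+f_b)\},\qquad
\{\sigma f_a+f_5,\ -\sigma f_b-f_5,\ -\sigma(f_a-f_b)\},
\]
where $\sigma=\pm1$ and $(a,b)\in\{(1,2),(2,3),(3,1)\}$.

For $E_7$, use an orthonormal basis $e_j$, $j\in\Z/7$. The roots, multiplied by $\sqrt2$, are the vectors $\pm2e_j$ and
\[
[j;\sigma_1\sigma_2\sigma_3\sigma_4]=\sigma_1e_j+\sigma_2e_{j+3}+\sigma_3e_{j+5}+\sigma_4e_{j+6},\qquad\sigma_1,\dots,\sigma_4\in\{+,-\}.
\]
Each of the following six rows sums to zero:
\[
\begin{array}{ccc}
{[3;{+}{+}{+}{+}]}&{[5;{+}{-}{-}{+}]}&{[6;{-}{-}{-}{-}]}\\
{[3;{+}{+}{-}{-}]}&{[5;{-}{+}{-}{-}]}&{[6;{-}{+}{+}{+}]}\\
{[3;{+}{-}{+}{-}]}&{[5;{-}{-}{-}{+}]}&{[6;{+}{+}{-}{+}]}\\
{[3;{-}{-}{+}{+}]}&{[5;{-}{-}{+}{-}]}&{[6;{+}{-}{+}{+}]}\\
{[0;{-}{+}{-}{+}]}&{[0;{+}{+}{+}{-}]}&-2e_3\\
{[0;{-}{+}{+}{-}]}&{[0;{+}{-}{-}{-}]}&+2e_6
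\end{array}
\]
Each of the sixteen sign patterns occurs exactly once, and so does each sign of $2e_j$. The cyclic shifts of the rows therefore partition $E_7$ into $42$ triples.

With the subcodes of Lemma~\ref{lem:family}, inequality \eqref{eq:count} now gives
\begin{align*}
\tau_{27}&\ge196560+8\cdot496+96\cdot3=200816,\\
\tau_{28}&\ge196560+16\cdot496+96\cdot4=204880,\\
\tau_{29}&\ge196560+26\cdot496+96\cdot5=209936,\\
\tau_{30}&\ge196560+48\cdot496+96\cdot5=220848,\\
\tau_{31}&\ge196560+80\cdot496+4\cdot393+96\cdot6=238388.
\end{align*}

\section{The cases $d=25$ and $d=26$}\label{sec:low}

Let $v_1=(5,1^{23})/\sqrt8$, and let $v_2=(2^{12},0^{12})/\sqrt8$ be supported on a dodecad that avoids the first coordinate. Both have squared length $6$, and $v_1\cdot v_2=3$. By (L3), each of the sets
\[
V_i=\{u\in\mathcal L:u\cdot v_i=3\}
\]
has $552$ elements.

Their intersection is small. Put $p=(v_1+v_2)/3$. For $u,u'\in V_1\cap V_2$, the vector $u-p$ is orthogonal to $v_1$ and $v_2$, and $(u-p)\cdot(u'-p)=u\cdot u'-2$. The vectors $u-p$ are thus nonzero, lie in a $22$-dimensional space, and have pairwise nonpositive inner products. There are at most $2\cdot22$ such vectors~\cite{Rankin}, so $|V_2\setminus V_1|\ge508$.

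For $d=25$, take $U_1=V_1$ and let $T_1$ be the root system $A_1$. For $d=26$, take $U_1=V_1$ and $U_2=V_2\setminus V_1$, and split $A_2$ into two triples $T_1,T_2$ with sum zero. In both cases keep the bulk vectors $(z,0)$ with $z\in\mathcal L\setminus\bigcup_iU_i$, and replace each $u\in U_i$ by the vectors
\[
\bigl(h,\sqrt{2/3}\,t\bigr),\qquad h=u-\tfrac13v_i,\quad t\in T_i.
\]
These have squared length $\frac83+\frac43=4$.

\begin{lemma}
The resulting set is a kissing configuration.
\end{lemma}

\begin{proof}
The lattice vector $\bar u=u-v_i$ has squared length $4$, so $\bar u\in\mathcal L$. Also $u\cdot\bar u=1$ and $h=(2u+\bar u)/3$. For a bulk vector $(z,0)$ we have $z\ne u$. Hence $z\cdot h\le2$ if $z\ne\bar u$, while $\bar u\cdot h=(2+4)/3=2$.

Two lifts of the same $u$ have inner product at most $\frac83-\frac23=2$. For distinct $u\in U_i$ and $u'\in U_j$, expanding gives
\[
h\cdot h'=\tfrac13\,(2u\cdot u'+\bar u\cdot\bar u')-\tfrac29\,v_i\cdot v_j.
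\]
The first term is at most $2$. This is clear if $\bar u\ne\bar u'$. If $\bar u=\bar u'$, then $u-u'=\pm(v_1-v_2)$ has squared length $6$, so $u\cdot u'=1$ and the term equals $2$. Consequently the inner product of the two lifts is at most $(2-\frac43)+\frac43=2$ when $i=j$, and at most $(2-\frac23)+\frac23=2$ when $i\ne j$.
\end{proof}

Each $u\in U_i$ yields a net gain of $|T_i|-1$ points. Therefore
\[
\tau_{25}\ge196560+552=197112,\qquad\tau_{26}\ge196560+2(552+508)=198680,
\]
which completes the proof of Theorem~\ref{thm:main}.

\end{document}
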